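\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,mathpazo,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\me}{\omega^{me}}

\begin{document}

\title{\bf Pseudo-Telepathy Games That Maximally Entangled States Almost Always Lose}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two-player games with at most $d$ questions and answers that can be won with certainty using an entangled state of local dimension at most $d$, but only with probability $O(1/\log d)$ using maximally entangled states of any dimension. This bound is optimal. We also obtain a relation that needs no communication given general entanglement, and a linear amount given unlimited EPR pairs. The winning strategies resemble the embezzlement states and line matrices in Regev and Vidick's proof of the operator space Grothendieck theorem.
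\end{abstract}

\section{Introduction}

The standard resource in quantum nonlocality is the maximally entangled state
$$\Psi_D\,:=\,D^{-1/2}\sum_{i=1}^D e_i\otimes e_i\,\in\,\C^D\otimes\C^D .$$
Tsirelson~\cite{Tsi87} showed that it is optimal for XOR games. It also suffices for perfect play in constraint system games~\cite{CM14}, and for nearly perfect play in synchronous games~\cite{Vid22}. For general games it is not optimal~\cite{LVB11,VW11}, and one can ask how much is lost by using it.

A game $G$ consists of a distribution on pairs of classical questions $(x,y)$ and a predicate $V(a,b|x,y)\in\{0,1\}$ on classical answers, all sets being finite. A strategy of dimension $D$ consists of a unit vector $\psi\in\C^D\otimes\C^D$ and a POVM on $\C^D$ for each question of each player. We write $\omega^*(G)$ for the supremum of the winning probability over all strategies, $\omega^*_d(G)$ for the supremum over those with $D\le d$, and $\me(G)$ for the supremum over those with $\psi=\Psi_D$ and $D$ arbitrary.

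Junge and Palazuelos~\cite{JP11} proved that $\omega_d^*(G)\le O(\log d)\,\me(G)$ for every game. They also showed that no such bound holds for Bell functionals with coefficients of both signs, where the gap can be polynomial in $d$; Regev~\cite{Reg12} gave simpler examples (see also the survey~\cite{PV16}). Viewed as games, these examples have a large gap in the \emph{bias} over $1/2$, so the winning probabilities differ by a factor of at most $2$. A related question, studied by Man\v{c}inska~\cite{Man14}, is whether a game with a perfect strategy always has a perfect maximally entangled one. A small counterexample was recently announced by Lalonde~\cite{Lal26}. To our knowledge it has remained open whether $\omega^*(G)/\me(G)$ is bounded by a universal constant, with or without the assumption of perfect play. Parallel repetition theorems for $\omega^*$ do not help here, since they say nothing about games with $\omega^*(G)=1$.

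We show that the ratio is unbounded, and that the logarithm of~\cite{JP11} is attained by games with perfect strategies.

\begin{theorem}\label{thm:main}
For every integer $d\ge 2$ there is a game $G$, with at most $d$ questions and at most $d$ answers for each player, that is won with probability $1$ by a strategy of dimension at most $d$ and satisfies
$$\me(G)\,\le\,\frac{C}{\log d},$$
where $C>0$ is a universal constant.
\end{theorem}

A natural candidate for a logarithmic gap is the state used by Regev and Vidick~\cite{RV14}. They combine the embezzlement state of van Dam and Hayden~\cite{vDH03},
\begin{equation}\label{eq:phi}
\Phi_d\,:=\,Z_d^{-1/2}\sum_{i=1}^d i^{-1/2}\,e_i\otimes e_i,\qquad Z_d:=\sum_{i=1}^d i^{-1},
\end{equation}
with matrices $L^r=L^r(t)$, built from the entries of a ``line'' of slope $t^2$, for which
\begin{equation}\label{eq:lines}
\sum_r L^r(L^r)^*\le\Id,\qquad \sum_r (L^r)^*L^r\le t^2\,\Id,\qquad
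\sum_r\langle\Phi_d,(L^r\otimes L^r)\Phi_d\rangle\,\xrightarrow[d\to\infty]{}\,t .
\end{equation}
On a maximally entangled state the first inequality forces the last sum to be at most $1$. The gain of $t$ comes from pairing each Schmidt coefficient with $t^2$ others that are $t$ times smaller. We use a similar pairing in a measurement that wins a game with certainty, whereas maximally entangled players win it with probability about $1/2$. We then play $m$ such games at once, with $\log t$ roughly doubling from one game to the next. Each game halves the winning probability of maximally entangled players. The perfect strategy uses a state that has equal weight on $2^m=\Theta(\log d)$ scales, a coarse version of $\Phi_d$. We will see in Section~\ref{sec:ratio} that this resemblance is forced: every state achieving a gap of order $\log d$ has constant overlap with $\Phi_d$, up to local unitaries.

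Several ingredients have appeared before. Our basic game is a variant of Regev's independent bases games~\cite{Reg12}, with random bases replaced by the mutually unbiased ones given by quadratic forms~\cite{CCKS97}. Superpositions of a product state and a maximally entangled state are used in~\cite{JP11,Reg12}, and for tasks with quantum inputs in~\cite{HL11,RV15}. The new points are that the basic game can be won exactly, and that it obeys an estimate (Lemma~\ref{lem:key}) with the precise exponent needed for the doubling.

\paragraph{Organization of the paper.} Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:cons} we determine the largest ratio between the two values, in terms of either the dimension or the number of answers (Section~\ref{sec:ratio}), and give the application to communication complexity (Section~\ref{sec:comm}). Two proofs are deferred to Appendix~\ref{app}. Throughout, $\log$ is to base $2$, and $\tau=D^{-1}\Tr$ is the normalized trace on $D\times D$ matrices.

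\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix even integers $\ell\ge 8$ and $p\ge2$, and let $n=2^\ell$. Let $\cQ$ be the additive group of forms $x(r)=\sum_{i<j}x_{ij}r_ir_j$ on $\F_2^\ell$. The formula $\beta_x(r,w)=x(r+w)+x(r)+x(w)$ identifies $\cQ$ with the group of alternating bilinear forms, and we call $x$ \emph{nondegenerate} if $\beta_x$ is. For each $x\in\cQ$ the vectors
$$u^x_a\,:=\,n^{-1/2}\sum_{r\in\F_2^\ell}(-1)^{x(r)+a\cdot r}\,e_r,\qquad a\in\F_2^\ell,$$
form an orthonormal basis of $\R^n$. Define
$$h_{xy}(a,b)\,:=\,\sqrt n\,\langle u^x_a,u^y_b\rangle ,$$
so that $n^{-1/2}h_{xy}$ is an orthogonal matrix. If $z=x+y$ is nondegenerate then $h_{xy}(a,b)=\pm1$, because
$$h_{xy}(a,b)^2\,=\,\frac1n\sum_w(-1)^{z(w)+(a+b)\cdot w}\sum_r(-1)^{\beta_z(r,w)}\,=\,1 .$$
The questions in our game will be such pairs $(x,y)$. The following claim, proved in Appendix~\ref{app:questions}, lists what we need from their distribution.

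\begin{claim}\label{claim:questions}
There are distributions $\mu,\nu$ on $\cQ$, each supported on at most $n^{4p}$ forms, with the following properties.
\begin{enumerate}
\item Every nontrivial character $\chi$ of $\cQ$ satisfies $|\E_\mu\chi|\le n^{-p}$ and $|\E_\nu\chi|\le n^{-p}$.
\item Let $\pi$ be $\mu\times\nu$ conditioned on $x+y$ being nondegenerate. Then for all maps $f,g$ from $\cQ$ to the unit ball of a real Hilbert space,
$$\Big|\E_{(x,y)\sim\pi}\langle f(x),g(y)\rangle\Big|\,\le\,4\,\Big\|\E_\mu f\Big\|\,\Big\|\E_\nu g\Big\|+\frac{28}{n}.$$
\end{enumerate}
Both properties also hold when $\mu$ and $\nu$ are uniform on $\cQ$.
\end{claim}

The game $H(\ell,p)$ is played as follows. The referee samples $(x,y)\sim\pi$, and sends $x$ to Alice and $y$ to Bob. They answer with $(a,\sigma)$ and $(b,\sigma')$ in $\F_2^\ell\times\{\pm1\}$, and they win if $\sigma\sigma'=h_{xy}(a,b)$. In other words, each player picks a signed vector from his or her basis, and the two vectors must have positive inner product.

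The strategy that wins it resembles one column of the line of slope $t^2=n$. On the space $\C e_\star\oplus\C^n$ let $L^r=e_re_\star^*$ for $r\in\F_2^\ell$, and let
$$\varphi_n\,:=\,\frac1{\sqrt2}\Big(e_\star\otimes e_\star+\frac1{\sqrt n}\sum_r e_r\otimes e_r\Big).$$
These matrices satisfy the two inequalities in~\eqref{eq:lines}. The limit in~\eqref{eq:lines} is replaced by an exact relation: $\varphi_n$ is an eigenvector of $\sum_r\big(L^r\otimes L^r+(L^r\otimes L^r)^*\big)$ with eigenvalue $t$. In the strategy below, the POVM elements for the answers $(a,1)$ and $(a,-1)$ differ by $n^{-1}\sum_r(-1)^{x(r)+a\cdot r}\big(L^r+(L^r)^*\big)$.

\begin{claim}\label{claim:perfect}
The game $H(\ell,p)$ is won with probability $1$ using the state $\varphi_n$.
\end{claim}

\begin{proof}
Let $w^x_{a,\sigma}=(n^{-1/2}e_\star+\sigma u^x_a)/\sqrt2$. For each $x$,
$$\sum_{a,\sigma}w^x_{a,\sigma}(w^x_{a,\sigma})^*\,=\,\sum_a\Big(\frac1n\,e_\star e_\star^*+u^x_a(u^x_a)^*\Big)\,=\,\Id,$$
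so these vectors define a POVM, which both players use. The amplitude of a pair of answers is
$$\big\langle w^x_{a,\sigma}\otimes w^y_{b,\sigma'},\varphi_n\big\rangle
\,=\,\frac1{2\sqrt2}\Big(\frac1n+\frac{\sigma\sigma'}{\sqrt n}\langle u^x_a,u^y_b\rangle\Big)
\,=\,\frac{1+\sigma\sigma'h_{xy}(a,b)}{2\sqrt2\,n},$$
which vanishes for every losing pair.
\end{proof}

We turn to maximally entangled players. The first step is a non-commutative Khintchine inequality in which the signs are the values of a random quadratic polynomial. The role of self-orthogonal codes in such moments is known from the study of stabilizer states~\cite{GNW21}. To handle matrix coefficients we order the summation along a minimal trellis of the code, as in~\cite{KS95}.

\begin{claim}\label{claim:moments}
Let $(Y_r)_{r\in\F_2^\ell}$ be Hermitian matrices with $\sum_rY_r^2\le\Id$, and let $Y(x,a)=\sum_r(-1)^{x(r)+a\cdot r}\,Y_r$. If $x$ has distribution $\mu$ or $\nu$, and $a$ is uniform and independent of $x$, then
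$$\E_{x,a}\,\tau\big(Y(x,a)^p\big)\,\le\,2^{p^2}.$$
\end{claim}

\begin{proof}
Assume first that $x$ is uniform on $\cQ$. Expand the power as a sum over tuples $(r^1,\ldots,r^p)$, viewed as the columns of an $\ell\times p$ matrix $R$ over $\F_2$. The expectation of the sign attached to $R$ is $1$ if $RR^T=0$ and $0$ otherwise. Here averaging over $x$ gives the off-diagonal conditions and averaging over $a$ gives the diagonal ones. So $R$ contributes exactly when its row space $T\subseteq\F_2^p$ is self-orthogonal, meaning that $c\cdot c'=0$ for all $c,c'\in T$. For a subspace $S\subseteq\F_2^p$ define
$$\Sigma(S)\,:=\sum_{R:\ \text{all rows in }S}Y_{r^1}\cdots Y_{r^p}.$$
By M\"obius inversion in the lattice of subspaces,
\begin{equation}\label{eq:mobius}
\E_{x,a}Y(x,a)^p\,=\sum_{T\text{ self-orthogonal}}\ \sum_{S\subseteq T}(-1)^{j}\,2^{j(j-1)/2}\,\Sigma(S),\qquad j=\dim T-\dim S.
\end{equation}

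We show that $\|\Sigma(S)\|\le1$ for self-orthogonal $S$. For nonzero $c\in\F_2^p$ let $c^-$ and $c^+$ be the first and last positions in its support. Choose a basis $(c_i)$ of $S$ minimizing $\sum_i(c_i^+-c_i^-)$. The positions $c_i^-$ are distinct: if two basis vectors started at the same position, replacing the longer one by their sum would decrease the total. Similarly the $c_i^+$ are distinct. Moreover $c_i^-\ne c_{i'}^+$ for all $i,i'$, including $i=i'$, since otherwise the two supports would meet in exactly one position and $c_i\cdot c_{i'}=1$. Hence the sets
$$I_k\,:=\,\{i:\ c_i^-\le k<c_i^+\},\qquad 0\le k\le p,$$
change by at most one element at each step. Also $I_0=I_p=\emptyset$, and each $i$ belongs to $I_k$ for a nonempty interval of values of $k$.

The matrices $R$ with rows in $S$ are parametrized bijectively by families $(w_i)$ of vectors in $\F_2^\ell$, through $r^k=\sum_ic_i(k)\,w_i$. The column $r^k$ depends only on the $w_i$ with $i\in I_{k-1}\cup I_k$. Let $W_k$ be the block matrix with rows indexed by families $(w_i)_{i\in I_{k-1}}$ and columns indexed by families $(w_i)_{i\in I_k}$, whose block is $Y_{r^k}$ if the two families agree on $I_{k-1}\cap I_k$, and $0$ otherwise. Then
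$$\Sigma(S)\,=\,W_1W_2\cdots W_p .$$
If $I_k=I_{k-1}$, then $W_k$ is block diagonal and each block is one of the contractions $Y_r$. If $I_k$ is obtained by adding an index $i$, then $c_i(k)=1$, so $W_k$ is a direct sum of block rows, each containing every $Y_r$ exactly once. Its norm is therefore $\|\sum_rY_r^2\|^{1/2}\le1$. If an index is removed, the same holds with block columns. This proves $\|\Sigma(S)\|\le1$.

A self-orthogonal $T$ has dimension at most $p/2$. So in~\eqref{eq:mobius} there are at most $2^{p^2/2}$ choices of $T$, at most $2^{p^2/4}$ choices of $S$ for each, and every coefficient is at most $2^{p^2/8}$ in absolute value. The norm of~\eqref{eq:mobius} is thus at most $2^{7p^2/8}$.

Finally, by Item~1 of Claim~\ref{claim:questions}, sampling $x$ from $\mu$ or $\nu$ changes the expectation of each of the $n^p$ signs by at most $n^{-p}$. The total changes by at most $1$, and $2^{7p^2/8}+1\le2^{p^2}$.
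\end{proof}

Call a finite family $(A_i)$ of Hermitian matrices a \emph{signed measurement} if there are $P_i\ge0$ with $\sum_iP_i\le\Id$ and $-P_i\le A_i\le P_i$. Such a family satisfies $\|A_i\|\le 1$ and $\tau(|A_i|)\le\tau(P_i)$, and hence
\begin{equation}\label{eq:l2}
\sum_i\tau(A_i^2)\,\le\,1 .
\end{equation}
We regard the Hermitian matrices as a real Hilbert space with inner product $\tau(AB)$, and write $\|\cdot\|_2$ for the norm on its tensor product with a Euclidean space.

\begin{lemma}\label{lem:mean}
For each $x\in\cQ$ let $(A^x_a)_{a\in\F_2^\ell}$ be a signed measurement on $\C^D$. If $x$ has distribution $\mu$ or $\nu$, then
$$\Big\|\E_x\sum_au^x_a\otimes A^x_a\Big\|_2^2\,\le\,2^{2p+4}\,n^{4/p-1}.$$
\end{lemma}

\begin{proof}
Let $X_r=\E_x\sum_a(-1)^{x(r)+a\cdot r}A^x_a$ and $M=\sum_r\tau(X_r^2)$. The left-hand side equals $M/n$, so we may assume $M\ge1$. Define
$$\Delta\,:=\,\Id+\frac1M\sum_rX_r^2\qquad\text{and}\qquad Y_r\,:=\,M^{-1/2}\,\Delta^{-1/2}X_r\Delta^{-1/2}.$$
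Then $\tau(\Delta)=2$. Since $\|X_r\|\le1$ we have $\Id\le\Delta\le2n\,\Id$, and therefore
$$\sum_rY_r^2\,\le\,\frac1M\,\Delta^{-1/2}\Big(\sum_rX_r^2\Big)\Delta^{-1/2}\,\le\,\Id .$$
Let $Y(x,a)$ be as in Claim~\ref{claim:moments}, and let $P^x_a$ be the positive matrices associated with $A^x_a$. Expanding one factor $X_r$ in the definition of $M$ gives
$$M^{1/2}\,=\,\E_x\sum_a\tau\big(\Delta^{1/2}A^x_a\Delta^{1/2}\,Y(x,a)\big)
\,\le\,\E_x\sum_a\tau\big(\Delta^{1/2}P^x_a\Delta^{1/2}\,|Y(x,a)|\big),$$
where the inequality follows by splitting $Y(x,a)$ into its positive and negative parts. For any $\theta>0$ we have $|Y(x,a)|\le\theta\,\Id+\theta^{1-p}\,Y(x,a)^p$. We use $\sum_aP^x_a\le\Id$ for the first term, and $\Delta^{1/2}P^x_a\Delta^{1/2}\le2n\,\Id$ together with Claim~\ref{claim:moments} for the second. This gives
$$M^{1/2}\,\le\,2\theta+2n^2\,2^{p^2}\,\theta^{1-p}.$$
The choice $\theta=2^pn^{2/p}$ yields $M\le16\,\theta^2$, as required.
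\end{proof}

The next lemma bounds the bias of maximally entangled players in $H(\ell,p)$. It allows them additional outputs $\alpha,\alpha'$, which will be their answers in the smaller games.

\begin{lemma}\label{lem:key}
Let $(O_{\alpha\alpha'})$ be a real orthogonal matrix of any size. For all $x,y\in\cQ$ let $(A^x_{\alpha,a})_{\alpha,a}$ and $(B^y_{\alpha',b})_{\alpha',b}$ be signed measurements on $\C^D$. Then
$$\Big|\E_{(x,y)\sim\pi}\ \sum_{\alpha,\alpha',a,b}O_{\alpha\alpha'}\,h_{xy}(a,b)\,\tau\big(A^x_{\alpha,a}B^y_{\alpha',b}\big)\Big|\,\le\,2^{2p+7}\,n^{4/p-1/2}.$$
\end{lemma}

\begin{proof}
Define
$$f(x):=\sum_{\alpha,a}e_\alpha\otimes u^x_a\otimes A^x_{\alpha,a}\qquad\text{and}\qquad
g(y):=\sum_{\alpha',b}Oe_{\alpha'}\otimes u^y_b\otimes B^y_{\alpha',b}.$$
The quantity to be bounded is $\sqrt n\,|\E_\pi\langle f(x),g(y)\rangle|$, and by~\eqref{eq:l2} both maps take values in the unit ball. If $(\varepsilon_\alpha)$ are independent uniform signs, then
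$$\Big\|\E_\mu f\Big\|_2^2\,=\,\E_\varepsilon\,\Big\|\E_{x\sim\mu}\sum_au^x_a\otimes\Big(\sum_\alpha\varepsilon_\alpha A^x_{\alpha,a}\Big)\Big\|_2^2\,\le\,2^{2p+4}\,n^{4/p-1}.$$
Indeed, for fixed signs $(\sum_\alpha\varepsilon_\alpha A^x_{\alpha,a})_a$ is a signed measurement, so Lemma~\ref{lem:mean} applies. The vectors $Oe_{\alpha'}$ are orthonormal, so the same bound holds for $\|\E_\nu g\|_2^2$. By Item~2 of Claim~\ref{claim:questions} the quantity is at most $n^{-1/2}(2^{2p+6}n^{4/p}+28)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m\ge1$, and for $1\le j\le m$ let $p_j=16\min(j,m+1-j)^2$. Set $s_0=0$. Inductively let $\ell_j$ be the least even integer such that
\begin{equation}\label{eq:lj}
\Big(1-\frac8{p_j}\Big)\,\ell_j\,\ge\,s_{j-1}+4j+4p_j+12,
\end{equation}
and put $s_j=s_{j-1}+\ell_j$ and $n_j=2^{\ell_j}$. In the game $G_m$ the referee plays $H(\ell_1,p_1),\ldots,H(\ell_m,p_m)$ in parallel with independent questions, and the players must win all of them. By Claim~\ref{claim:perfect} they can do so with certainty using $\varphi_{n_1}\otimes\cdots\otimes\varphi_{n_m}$.

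We first bound the size of $G_m$. Since $16\le p_j\le16j^2$, we have $\ell_j\le(1+16/p_j)s_{j-1}+162j^2$, and so
$$2^{-j}s_j\,\le\,\Big(1+\frac8{p_j}\Big)\,2^{-(j-1)}s_{j-1}+162\,j^2\,2^{-j}.$$
Using $\sum_j8/p_j\le\sum_{i\ge1}i^{-2}<2$ and $\sum_{j\ge1}j^22^{-j}=6$, we get $s_j\le972\,e^2\,2^j$ for all $j$. The dimension $\prod_j(n_j+1)$ of the perfect strategy is at most the number of answers, which is $\prod_j2n_j=2^{s_m+m}$. The logarithm of the number of questions is at most
$$\sum_j4p_j\ell_j\,\le\,64\sum_j(m+1-j)^2s_j\,=\,O(2^m).$$
Hence there is a universal $C_0$ such that the dimension, the number of answers and the number of questions are all at most $2^{C_02^m}$.

Now consider any strategy for $G_m$ that uses $\Psi_D$. Let $\xi_j=\sigma_j\sigma_j'\,h_{x_jy_j}(a_j,b_j)$, which is $1$ if the $j$-th game is won and $-1$ otherwise. The winning probability is
\begin{equation}\label{eq:expand}
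\E\prod_{j=1}^m\frac{1+\xi_j}2\,=\,2^{-m}\sum_{J\subseteq\{1,\ldots,m\}}\E\prod_{i\in J}\xi_i .
\end{equation}
Let $J$ be nonempty with largest element $j$, and let $J'=J\setminus\{j\}$. Condition on the questions in all games other than the $j$-th; this does not change the distribution of $(x_j,y_j)$. Write $\alpha=(a_i)_{i\in J'}$ and $\alpha'=(b_i)_{i\in J'}$. Then
$$\prod_{i\in J'}h_{x_iy_i}(a_i,b_i)\,=\,\Big(\prod_{i\in J'}n_i\Big)^{1/2}\,O_{\alpha\alpha'}$$
for a fixed orthogonal matrix $O$, and $\prod_{i\in J'}n_i\le2^{s_{j-1}}$.

Let $A^x_{\alpha,a}$ be the sum of Alice's POVM elements for $x_j=x$ over all answers consistent with $\alpha$ and with $a_j=a$, each multiplied by $\prod_{i\in J}\sigma_i$. Define $B^y_{\alpha',b}$ in the same way from the transposes of Bob's POVM elements. (For forms that are never asked, take the zero matrices.) These families are signed measurements. Since $\langle\Psi_D,(A\otimes B)\Psi_D\rangle=\tau(AB^T)$, Lemma~\ref{lem:key} bounds the conditional expectation of $\prod_{i\in J}\xi_i$. After averaging over the other questions we obtain
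$$\Big|\E\prod_{i\in J}\xi_i\Big|\,\le\,2^{s_{j-1}/2}\cdot2^{2p_j+7}\cdot2^{-(1-8/p_j)\ell_j/2}\,\le\,2^{1-2j},$$
where the second inequality is~\eqref{eq:lj}. There are $2^{j-1}$ sets with largest element $j$, so~\eqref{eq:expand} gives
$$\me(G_m)\,\le\,2^{-m}\Big(1+\sum_{j=1}^m2^{-j}\Big)\,\le\,2^{1-m}.$$

If $\log d\ge2C_0$, take $G=G_m$ for the largest $m$ with $C_02^m\le\log d$. Then $\me(G)\le4C_0/\log d$. For smaller $d$ this bound exceeds $1$, and a trivial game satisfies it.
\end{proof}

The only non-explicit step is the choice of $\mu$ and $\nu$. Taking them uniform gives fully explicit games with the same properties, except that the number of questions becomes $d^{O(\log d)}$.

\section{Two consequences}\label{sec:cons}

\subsection{The largest ratio between the two values}\label{sec:ratio}

Our first corollary says that Theorem~\ref{thm:main} is optimal both in the dimension and in the number of answers. The suprema below are over games with nonzero value.

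\begin{corollary}\label{cor:ratio}
For integers $d,k\ge2$,
$$\sup_G\,\frac{\omega^*_d(G)}{\me(G)}\,=\,\Theta(\log d)\qquad\text{and}\qquad
\sup_{G\text{ with at most $k$ answers per player}}\ \frac{\omega^*(G)}{\me(G)}\,=\,\Theta(\log k).$$
\end{corollary}

The lower bounds are Theorem~\ref{thm:main}. The upper bounds are given by the next claim, proved in Appendix~\ref{app:upper}. Its first part is the bound of~\cite{JP11}, written so as to display the extremal state. Its second part combines that argument with the decay of interference between distant scales, an idea used by Coudron and Harrow~\cite{CH19}.

\begin{claim}\label{claim:upper}
Let $G$ be a game and let $\psi=\sum_{i=1}^d\lambda_i\,e_i\otimes e_i$ be a unit vector with $\lambda_1\ge\cdots\ge\lambda_d\ge0$. Any strategy using $\psi$ wins with probability at most
\begin{equation}\label{eq:overlap}
Z_d\,\langle\psi,\Phi_d\rangle^2\,\me(G)\,\le\,(1+\ln d)\,\me(G).
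\end{equation}
Moreover, if each player has at most $k$ answers then $\omega^*(G)\le(16\log k+20)\,\me(G)$.
\end{claim}

By~\eqref{eq:overlap}, a state of dimension $d$ that improves on $\me(G)$ by a factor $\Omega(\log d)$ has overlap $\Omega(1)$ with $\Phi_d$ when written in its Schmidt basis. This applies in particular to $\varphi_{n_1}\otimes\cdots\otimes\varphi_{n_m}$.

\subsection{Communication with EPR pairs}\label{sec:comm}

Coudron and Harrow~\cite{CH19} showed that for partial Boolean functions, replacing an arbitrary shared state by EPR pairs increases the bounded-error quantum communication complexity by at most a constant factor. Our second corollary shows that this fails for relations in which each player produces part of the output. The separation is the largest possible up to a constant, since the players can always exchange their inputs.

\begin{corollary}\label{cor:comm}
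For infinitely many $N$ there is a relation with $N$-bit inputs and outputs of at most $N$ bits that can be solved with no error and no communication using a state of $O(N)$ qubits. Players who share an unlimited number of EPR pairs need $\Omega(N)$ qubits of two-way communication to solve it with probability $2/3$.
\end{corollary}

\begin{proof}
Consider $H(\ell,16)$, and name its questions by strings of $N=64\ell$ bits. On pairs of inputs in the support of $\pi$, the valid outputs are the winning answers. On all other pairs every output is valid. The first assertion is Claim~\ref{claim:perfect}.

By teleportation, a protocol with EPR pairs and $q$ qubits of communication gives one that uses a maximally entangled state $\Psi_D$ and $2q$ classical bits. Fix one of its at most $2^{2q}$ transcripts. The probability that this transcript occurs together with outputs $(a,\sigma),(b,\sigma')$ has the form $\langle\Psi_D,(P^x_{a,\sigma}\otimes Q^y_{b,\sigma'})\Psi_D\rangle$, where the matrices are positive, $\sum_{a,\sigma}P^x_{a,\sigma}\le\Id$ and $\sum_{b,\sigma'}Q^y_{b,\sigma'}\le\Id$. Apply Lemma~\ref{lem:key}, with $O$ the $1\times1$ identity, to $A^x_a=P^x_{a,1}-P^x_{a,-1}$ and $B^y_b=(Q^y_{b,1}-Q^y_{b,-1})^T$. It shows that the transcript contributes at most $2^{39-\ell/4}$ to the expectation of $\sigma\sigma'h_{xy}(a,b)$ when $(x,y)\sim\pi$. Success probability $2/3$ therefore requires $2^{2q+39-\ell/4}\ge1/3$, and hence $q\ge\ell/8-21$.
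\end{proof}

\appendix

\section{Omitted proofs}\label{app}

\subsection{The distribution of questions}\label{app:questions}

\begin{proof}[Proof of Claim~\ref{claim:questions}]
The nondegenerate alternating forms on $\F_2^\ell$ are a single orbit of $GL_\ell(\F_2)$, with stabilizer $Sp_\ell(\F_2)$. Their proportion in $\cQ$ is therefore
$$\rho\,=\,\prod_{i=1}^{\ell/2}\big(1-2^{1-2i}\big)\,\ge\,1-\sum_{i\ge1}2^{1-2i}\,=\,\frac13 .$$
Let $K(x,y)=\mathbf 1[x+y\text{ nondegenerate}]-\rho$, and let $\gamma(\mu,\nu)$ be the norm of the bilinear form $\E_{\mu\times\nu}K(x,y)f(x)g(y)$ on $L_2(\mu)\times L_2(\nu)$.

Item~2 follows from the bound $\gamma(\mu,\nu)\le7/n$. Indeed, taking $f=g=1$ shows that the event on which we condition has probability $\rho'\ge\rho-7/n\ge1/4$. The bound on the bilinear form extends to Hilbert space valued functions by expanding in an orthonormal basis and applying the Cauchy--Schwarz inequality. It then suffices to use the identity
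$$\rho'\,\E_\pi\langle f(x),g(y)\rangle\,=\,\rho\,\Big\langle\E_\mu f,\E_\nu g\Big\rangle+\E_{\mu\times\nu}K(x,y)\langle f(x),g(y)\rangle .$$

Suppose first that $\mu$ and $\nu$ are uniform, so that Item~1 is immediate. The kernel $K$ is diagonalized by the characters of $\cQ$. Its eigenvalues are known~\cite{DG75}, but a direct estimate is short. The trivial character has eigenvalue $0$, and any other character $\chi$ has eigenvalue $\rho\,\E[\chi(z)\,|\,z\text{ nondegenerate}]$. By the normal form for bivectors, there are $s\ge1$ and linearly independent $w_1,\ldots,w_{2s}$ such that $\chi(z)=(-1)^{\sum_{i\le s}\beta_z(w_{2i-1},w_{2i})}$. Fix a nondegenerate alternating form $\beta$. By transitivity of $GL_\ell(\F_2)$, the conditional expectation equals
$$\E\,(-1)^{\sum_{i\le s}\beta(v_{2i-1},v_{2i})},$$
where $(v_1,\ldots,v_{2s})$ is a uniformly random linearly independent tuple. Let $U$ and $U'$ be the spans of its first $2s-1$ and first $2s-2$ vectors. Averaging over $v_{2s}\notin U$ gives $0$ unless $v_{2s-1}$ is $\beta$-orthogonal to $U$, in which case the average has absolute value $|U|/(n-|U|)$. Given $U'$, this orthogonality has probability at most $(n/|U'|)/(n-|U'|)$. Since $|U|=2|U'|\le n/2$, the eigenvalue has absolute value at most
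$$\frac{2n}{(n-|U|)(n-|U'|)}\,\le\,\frac6n .$$
So $\gamma\le6/n$ for the uniform distributions.

Now let $\mu$ and $\nu$ be the empirical distributions of two independent samples, each consisting of $n^{4p}$ independent uniform forms. By Hoeffding's inequality and a union bound, Item~1 fails with probability at most $4\cdot2^{\ell^2}\exp(-n^{2p}/2)<1/2$.

For any two distributions $\mu',\nu'$, the number $\gamma(\mu',\nu')^2$ is the norm of the operator $\E_{x\sim\mu'}K_xK_x^*$ on $L_2(\nu')$, where $K_x=K(x,\cdot)$ has norm at most $1$. By a variance computation, replacing $\mu'$ with the empirical distribution of $n^{4p}$ samples changes this operator by at most $n^{-2p}$ in expected Hilbert--Schmidt norm. We apply this to the first variable and then, symmetrically, to the second. This gives $\gamma(\mu,\nu)^2\le36/n^2+\delta$ for a random variable $\delta\ge0$ with $\E\delta\le2n^{-2p}$. With probability at least $1/2$ we have $\delta\le4n^{-2p}$, and then $\gamma(\mu,\nu)\le7/n$. Hence some choice of the samples satisfies both items.
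\end{proof}

\subsection{Upper bounds on the ratio}\label{app:upper}

\begin{proof}[Proof of Claim~\ref{claim:upper}]
Write $\omega=\me(G)$. Given POVMs $(P^x_a)$ and $(Q^y_b)$, let
$$W\,:=\,\E_{x,y}\sum_{a,b}V(a,b|x,y)\,P^x_a\otimes Q^y_b\,\ge\,0,$$
so that the winning probability is $\|W^{1/2}\psi\|^2$. For a set $I$ of indices let $v_I=\sum_{i\in I}e_i\otimes e_i$. Compressing the POVMs to the span of $(e_i)_{i\in I}$ shows that
\begin{equation}\label{eq:flat}
\|W^{1/2}v_I\|\,\le\,(\omega\,|I|)^{1/2}.
\end{equation}
With $\lambda_{d+1}=0$ we have $\psi=\sum_i(\lambda_i-\lambda_{i+1})\,v_{\{1,\ldots,i\}}$. The triangle inequality and summation by parts give
$$\|W^{1/2}\psi\|\,\le\,\omega^{1/2}\sum_i\lambda_i\big(\sqrt i-\sqrt{i-1}\big)\,\le\,\omega^{1/2}\sum_i\frac{\lambda_i}{\sqrt i}\,=\,(\omega Z_d)^{1/2}\,\langle\psi,\Phi_d\rangle,$$
which proves~\eqref{eq:overlap}.

For the second part, let $I_s=\{i:\,2^{-s-1}<\lambda_i\le2^{-s}\}$ for integers $s\ge0$, and let $\psi_s$ be the part of $\psi$ supported on $I_s$. Then $|I_s|\le4^{s+1}\|\psi_s\|^2$. The vector $2^s\psi_s$ is a convex combination of vectors $v_I$ with $I\subseteq I_s$, so~\eqref{eq:flat} gives $\|W^{1/2}\psi_s\|\le2\omega^{1/2}\|\psi_s\|$. Therefore
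\begin{equation}\label{eq:near}
|\langle\psi_s,W\psi_{s'}\rangle|\,\le\,4\omega\,\|\psi_s\|\,\|\psi_{s'}\| .
\end{equation}
On the other hand, the rows of a contraction have norm at most $1$, so any two contractions $P,Q$ satisfy
$$|\langle\psi_s,(P\otimes Q)\psi_{s'}\rangle|\,\le\,2^{-s-s'}\sum_{i\in I_s}\sum_{j\in I_{s'}}|P_{ij}|\,|Q_{ij}|\,\le\,2^{-s-s'}|I_s|\,\le\,4\cdot2^{s-s'}\|\psi_s\|^2 .$$
Considering players who answer uniformly at random shows that $\E_{x,y}\sum_{a,b}V(a,b|x,y)\le k^2\omega$. Hence
\begin{equation}\label{eq:far}
|\langle\psi_s,W\psi_{s'}\rangle|\,\le\,4k^2\omega\,2^{s-s'}\,\|\psi_s\|^2 .
\end{equation}
Let $\kappa=\lceil2\log k\rceil$. We use~\eqref{eq:near} when $|s-s'|\le\kappa$, and otherwise~\eqref{eq:far} with $s$ the smaller index. Since $\sum_s\|\psi_s\|^2=1$, this gives
$$\langle\psi,W\psi\rangle\,\le\,4(2\kappa+1)\,\omega+8k^22^{-\kappa}\,\omega\,\le\,(16\log k+20)\,\omega .$$
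Every state takes the form of $\psi$ in suitable local bases, so the bound on $\omega^*(G)$ follows.
\end{proof}

\begin{thebibliography}{CCKS97}

\bibitem[CCKS97]{CCKS97}
A.~R. Calderbank, P.~J. Cameron, W.~M. Kantor, and J.~J. Seidel.
\newblock $\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets.
\newblock \emph{Proc. London Math. Soc.}, 75:436--480, 1997.

\bibitem[CH19]{CH19}
M.~Coudron and A.~W. Harrow.
\newblock Universality of EPR pairs in entanglement-assisted communication complexity, and the communication cost of state conversion.
\newblock In \emph{Proc. 34th Computational Complexity Conference}, 2019.

\bibitem[CM14]{CM14}
R.~Cleve and R.~Mittal.
\newblock Characterization of binary constraint system games.
\newblock In \emph{Proc. 41st ICALP}, 2014.

\bibitem[DG75]{DG75}
P.~Delsarte and J.-M. Goethals.
\newblock Alternating bilinear forms over $GF(q)$.
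\newblock \emph{J. Combin. Theory Ser. A}, 19:26--50, 1975.

\bibitem[GNW21]{GNW21}
D.~Gross, S.~Nezami, and M.~Walter.
\newblock Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations.
\newblock \emph{Comm. Math. Phys.}, 385:1325--1393, 2021.

\bibitem[HL11]{HL11}
A.~W. Harrow and D.~W. Leung.
\newblock A communication-efficient nonlocal measurement with application to communication complexity and bipartite gate capacities.
\newblock \emph{IEEE Trans. Inform. Theory}, 57(8), 2011.

\bibitem[JP11]{JP11}
M.~Junge and C.~Palazuelos.
\newblock Large violation of Bell inequalities with low entanglement.
\newblock \emph{Comm. Math. Phys.}, 306:695--746, 2011.

\bibitem[KS95]{KS95}
F.~R. Kschischang and V.~Sorokine.
\newblock On the trellis structure of block codes.
\newblock \emph{IEEE Trans. Inform. Theory}, 41(6), 1995.

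\bibitem[Lal26]{Lal26}
O.~Lalonde.
\newblock Maximally entangled states are not complete for pseudo-telepathy.
\newblock Preprint, 2026. (Cited from memory; not used in any proof.)

\bibitem[LVB11]{LVB11}
Y.-C. Liang, T.~V\'ertesi, and N.~Brunner.
\newblock Semi-device-independent bounds on entanglement.
\newblock \emph{Phys. Rev. A}, 83:022108, 2011.

\bibitem[Man14]{Man14}
L.~Man\v{c}inska.
\newblock Maximally entangled state in pseudo-telepathy games.
\newblock In \emph{Computing with New Resources}, LNCS 8808. Springer, 2014.

\bibitem[PV16]{PV16}
C.~Palazuelos and T.~Vidick.
\newblock Survey on nonlocal games and operator space theory.
\newblock \emph{J. Math. Phys.}, 57:015220, 2016. Also available at arXiv:1512.00419.

\bibitem[Reg12]{Reg12}
O.~Regev.
\newblock Bell violations through independent bases games.
\newblock \emph{Quantum Inf. Comput.}, 12:9--20, 2012.

\bibitem[RV14]{RV14}
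O.~Regev and T.~Vidick.
\newblock Elementary proofs of Grothendieck theorems for completely bounded norms.
\newblock \emph{J. Operator Theory}, 71(2):491--506, 2014.

\bibitem[RV15]{RV15}
O.~Regev and T.~Vidick.
\newblock Quantum XOR games.
\newblock \emph{ACM Trans. Comput. Theory}, 7(4), 2015. Also available at arXiv:1207.4939.

\bibitem[Tsi87]{Tsi87}
B.~S. Tsirelson.
\newblock Quantum analogues of the Bell inequalities. The case of two spatially separated domains.
\newblock \emph{J. Soviet Math.}, 36:557--570, 1987.

\bibitem[vDH03]{vDH03}
W.~van Dam and P.~Hayden.
\newblock Universal entanglement transformations without communication.
\newblock \emph{Phys. Rev. A}, 67:060302, 2003.

\bibitem[Vid22]{Vid22}
T.~Vidick.
\newblock Almost synchronous quantum correlations.
\newblock \emph{J. Math. Phys.}, 63:022201, 2022.

\bibitem[VW11]{VW11}
T.~Vidick and S.~Wehner.
\newblock More nonlocality with less entanglement.
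\newblock \emph{Phys. Rev. A}, 83:052310, 2011.

\end{thebibliography}

\end{document}
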